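\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dn}{\partial_{\boldsymbol{\nu}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fin}{\hfill$\Box$}

\title{Quasi-static limit for the Cahn--Hilliard equation on the boundary with bulk condition of Allen--Cahn type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Cahn--Hilliard equation on the boundary of a domain, coupled with an Allen--Cahn equation with relaxation time $\tau$ in the bulk, is considered. Colli and Fukao proved well-posedness for $\tau>0$ and left open the case $\tau=0$ and the limit $\tau\searrow0$. Existence for $\tau=0$ is proved here for their whole class of potentials, subject to a sharp coercivity condition. The singular limit is justified for smooth bulk potentials, including the quartic and the logarithmic one, with no smallness, nondegeneracy or genericity assumption. For nonsmooth bulk potentials it is justified when the nonconvexity is below the third Dirichlet eigenvalue. Below the first eigenvalue, uniqueness and the optimal rate $\tau^{1/2}$ are obtained.
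\end{abstract}

\section{Introduction}

This paper concerns phase separation on the boundary of a body whose interior relaxes very fast. Let $0<T<+\infty$ and let $\Omega\subset\R^d$, $d=2$ or $3$, be a bounded domain with smooth connected boundary $\Gamma$. Put $Q:=\Omega\times(0,T)$ and $\Sigma:=\Gamma\times(0,T)$. The order parameter $u_\Gamma$ and the chemical potential $\mu_\Gamma$ satisfy
\begin{equation}\label{i1}
\partial_tu_\Gamma-\Delta_\Gamma\mu_\Gamma=-\dn\mu,\qquad
\mu_\Gamma=-\Delta_\Gamma u_\Gamma+\cW_\Gamma'(u_\Gamma)-f_\Gamma+\dn u\quad\mbox{on }\Sigma,
\end{equation}
and they are the traces of functions $u$ and $\mu$ with
\begin{equation}\label{i2}
-\Delta\mu=0,\qquad \tau\partial_tu-\Delta u+\cW'(u)=f\quad\mbox{in }Q.
\end{equation}
Here $\cW$ and $\cW_\Gamma$ are double-well potentials, possibly singular. Colli and Fukao \cite{CF20} solved the initial value problem for $\tau>0$. They posed as an open problem the study of the quasi-static system $\tau=0$ and of the singular limit $\tau\searrow0$.

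The obstacle is the lack of compactness in time. If $\tau=0$, the Dirichlet problem for $u$ may have many solutions, even continua of them, and no estimate prevents an approximation from oscillating among these. The weak limit of $\dn u$ is then an average of fluxes, which need not be the flux of any solution.

We recall some related work. The sequel \cite{CF25} lets the coefficients of $\dn\mu$ and $\Delta_\Gamma u_\Gamma$ vanish, but keeps $\tau=1$. Quasi-stationary phase field systems were solved in \cite{PS93,Sch00,RS06}. From Rossi and Savar\'e \cite{RS06} we take the principle that an energy inequality and a chain rule together exclude oscillations, and we follow these works in using global minimization to construct solutions. The limit $\tau\searrow0$, however, does not select minimizers. Such limits are studied in \cite{AR17,ARS26} for energies with a prescribed dependence on time. The compactness theorem of \cite{ARS26} assumes that the critical values are negligible and that the critical set is totally disconnected except at countably many times. In \eqref{i1}--\eqref{i2} the bulk is driven by the unknown $u_\Gamma$, and we make no assumption on the critical set.

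Our main task is thus to prove the chain rule. For the singular limit we prove it along arbitrary critical points, by an argument of Morse--Sard type. For the existence theorem the difficulty is that $\partial_tu_\Gamma$ takes values only in $H^{-1}(\Gamma)$. We overcome it by an $H^1(\Gamma)$ estimate of $\dn u$ which holds for general maximal monotone graphs.

In Section~2, we define solutions and state the results on existence (Theorem~2.1), the singular limit (Theorem~2.2) and the error estimate (Theorem~2.3).

In Section~3, we derive uniform estimates for two approximations, namely the problem with $\tau>0$ and a time discretization.

In Section~4, we reduce the passage to the limit to the chain rule, prove the latter, and deduce the theorems.

The Appendix contains the estimate of the normal derivative, a lemma on null sets, and examples showing the sharpness of the results.

\section{Main results}

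For $\tau\ge0$, we call $({\rm P})_\tau$ the system \eqref{i1}--\eqref{i2} with the initial conditions $u_\Gamma(0)=u_{0\Gamma}$ and $(\tau u)(0)=\tau u_0$. As in \cite{CF20}, we write $\cW=\widehat\beta+\widehat\pi$, where $\widehat\beta$ is convex with subdifferential $\beta$ and $\widehat\pi(r)=\int_0^r\pi$. The same notation is used for $\cW_\Gamma$. The standard examples are
\begin{itemize}
\item the quartic potential: $\beta(r)=r^3$, $\pi(r)=-Lr$;
\item the logarithmic potential: $\beta(r)=\ln((1+r)/(1-r))$, $\pi(r)=-Lr$;
\item the double obstacle potential: $\beta=\partial I_{[-1,1]}$, $\pi(r)=-Lr$.
\end{itemize}

\subsection{Definition of the solution}

Let $H,V,W$ stand for $L^2(\Omega),H^1(\Omega),H^2(\Omega)$, and $H_\Gamma,V_\Gamma,W_\Gamma$ for the same spaces on $\Gamma$. Bold letters denote pairs $\bs z=(z,z_\Gamma)$. We put
\begin{gather*}
\bs H:=H\times H_\Gamma,\qquad \bs V:=\{\bs z\in V\times V_\Gamma: z_{|_\Gamma}=z_\Gamma\},\\
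\bs W:=(W\times W_\Gamma)\cap\bs V,\qquad \cX:=\bs W\times\bs V\times\bs H,\\
a(\bs z,\tilde{\bs z}):=(\nabla z,\nabla\tilde z)_H+(\nabla_\Gamma z_\Gamma,\nabla_\Gamma\tilde z_\Gamma)_{H_\Gamma},\qquad |\bs z|_a^2:=a(\bs z,\bs z).
\end{gather*}
The Dirichlet eigenvalues of $-\Delta$ in $\Omega$, repeated according to multiplicity, are $\lambda_1<\lambda_2\le\lambda_3\le\cdots$.

\paragraph{Definition 2.1.}
{\it A triplet $(\bs u,\bs\mu,\bs\xi)\in L^2(0,T;\cX)$ is a solution of $({\rm P})_\tau$ if
\[
\bs u\in L^\infty(0,T;\bs V),\quad u_\Gamma\in H^1(0,T;V_\Gamma^*),\quad \tau u\in H^1(0,T;H),
\]
the initial conditions hold, and for a.a.\ $t\in(0,T)$}
\begin{gather}
\langle u_\Gamma',z_\Gamma\rangle+a(\bs\mu,\bs z)=0\quad\mbox{for all }\bs z\in\bs V,\label{d1}\\
\partial_t(\tau u)-\Delta u+\xi+\pi(u)=f,\quad\xi\in\beta(u)\quad\mbox{a.e.\ in }\Omega,\label{d2}\\
\mu_\Gamma=\dn u-\Delta_\Gamma u_\Gamma+\xi_\Gamma+\pi_\Gamma(u_\Gamma)-f_\Gamma,\quad\xi_\Gamma\in\beta_\Gamma(u_\Gamma)\quad\mbox{a.e.\ on }\Gamma.\label{d3}
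\end{gather}

The energy is $E(t,\bs z):=E_\Omega(t,z)+E_\Gamma(t,z_\Gamma)$, where
\[
E_\Omega(t,z):=\int_\Omega\Bigl(\frac12|\nabla z|^2+\cW(z)-f(t)z\Bigr)dx
\]
and $E_\Gamma$ is defined in the same way with $\nabla_\Gamma$, $\cW_\Gamma$, $f_\Gamma$.

\subsection{Main theorems}

We use the following assumptions. Among them, (A2)--(A6) are those of \cite{CF20}.
\begin{enumerate}
\item[(A1)] $\bs f\in W^{1,1}(0,T;\bs H)$;
\item[(A2)] $\bs u_0\in\bs V$;
\item[(A3)] $\widehat\beta,\widehat\beta_\Gamma:\R\to[0,+\infty]$ are convex and lower semicontinuous, and vanish at $0$;
\item[(A4)] $\pi,\pi_\Gamma$ vanish at $0$ and are Lipschitz continuous with constants $L,L_\Gamma>0$;
\item[(A5)] $D(\beta_\Gamma)\subseteq D(\beta)$, and the minimal sections satisfy $|\beta^\circ|\le\varrho|\beta_\Gamma^\circ|+c_0$ on $D(\beta_\Gamma)$ for some $\varrho\ge1$, $c_0>0$;
\item[(A6)] the mean value $m_\Gamma$ of $u_{0\Gamma}$ lies in ${\rm int}\,D(\beta_\Gamma)$, and $E(0,\bs u_0)<+\infty$;
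\item[(A7)] $\liminf_{|r|\to\infty}\cW(r)/r^2>-\lambda_1/2$;
\item[(A8)] $f(t)\in V\cap L^\infty(\Omega)$ and $f_\Gamma(t)\in L^\infty(\Gamma)$ for a.a.\ $t\in(0,T)$.
\end{enumerate}
Every potential that is bounded below satisfies (A7). No integrability in time is required in (A8).

\paragraph{Theorem 2.1.}
{\it Assume {\rm (A1)--(A8)}. Then $({\rm P})_0$ has a solution such that, for a.a.\ $t$, the function $u(t)$ minimizes $E_\Omega(t,\cdot)$ among the elements of $V$ with trace $u_\Gamma(t)$. Moreover,
\begin{equation}\label{bal}
\frac{d}{dt}E(t,\bs u(t))+|\bs\mu|_a^2+(\bs f',\bs u)_{\bs H}=-\sigma
\end{equation}
in the sense of distributions on $(0,T)$, with a nonnegative singular measure $\sigma$.}

\medskip
For the singular limit we require one of the following conditions. None of them restricts $\cW_\Gamma$ further.
\begin{enumerate}
\item[(S1)] $D(\beta)=\R$ and $\cW\in C^\infty(\R)$;
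\item[(S2)] (A8) holds, $D(\beta)$ is open, $\cW\in C^\infty(D(\beta))$, and $|\beta(r)|^2/\bigl|\ln|r-r_*|\bigr|\to\infty$ as $r$ tends to any finite endpoint $r_*$ of $D(\beta)$;
\item[(S3)] $L<\lambda_3$.
\end{enumerate}

\paragraph{Theorem 2.2.}
{\it Assume {\rm (A1)--(A7)} and one of {\rm (S1)--(S3)}. Let $\tau_n\searrow0$ and let $(\bs u_n,\bs\mu_n,\bs\xi_n)$ solve $({\rm P})_{\tau_n}$. Then there are a subsequence and a solution $(\bs u,\bs\mu,\bs\xi)$ of $({\rm P})_0$ satisfying \eqref{bal} such that, for all $1\le q<2$,
\begin{gather*}
u_{\Gamma,n}\to u_\Gamma\quad\mbox{strongly in }C([0,T];H_\Gamma)\cap L^2(0,T;V_\Gamma)\cap W^{1,q}(0,T;V_\Gamma^*),\\
|\bs\mu_n-\bs\mu|_a\to0\quad\mbox{in }L^q(0,T),\qquad E(t,\bs u_n(t))\to E(t,\bs u(t))\quad\mbox{for a.a.\ }t.
\end{gather*}
For a.a.\ $t$, the triplet $(\bs u,\bs\mu,\bs\xi)(t)$ is the weak limit in $\cX$ of a subsequence of $(\bs u_n,\bs\mu_n,\bs\xi_n)(t)$, which may depend on $t$.}

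\medskip
Solutions of $({\rm P})_\tau$ with $\tau>0$ exist under (A1)--(A6) by \cite[Theorem~2.1]{CF20}.

\paragraph{Theorem 2.3.}
{\it Assume {\rm (A1)--(A6)} and $L<\lambda_1$. Then $({\rm P})_0$ has a solution, its component $\bs u$ is unique, and the solutions of $({\rm P})_\tau$, $0<\tau\le1$, satisfy}
\[
|u_{\Gamma,\tau}-u_\Gamma|_{C([0,T];V_\Gamma^*)}+|\bs u_\tau-\bs u|_{L^2(0,T;\bs V)}\le C\tau^{1/2}.
\]

\paragraph{Remark 1.}
Theorem~2.1 covers the three standard potentials for every $L$, and Theorem~2.2 covers the first two for every $L$. We do not know whether Theorem~2.2 holds without (S1)--(S3). In particular, for the double obstacle potential in the bulk with $L\ge\lambda_3$ we prove existence for $\tau=0$, but not convergence as $\tau\searrow0$.

\paragraph{Remark 2.}
The following facts are shown in the Appendix. Existence may fail if equality is allowed in (A7), or if $f$ is only in $L^2(0,T;H)$ as in \cite{CF20}. The exponent $1/2$ in Theorem~2.3 is optimal, and uniqueness may fail for any $L>\lambda_1$. In Theorem~2.2 the dependence of the last subsequence on $t$ cannot be removed, even for $C^\infty$ data.

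\section{Approximate problems and uniform estimates}

From now on (A1)--(A7) are in force, and $c,C$ are positive constants independent of the approximation parameters.

\subsection{Stationary problem}

For $v\in V_\Gamma^*$ with $\langle v,1\rangle=0$, let $\cN v\in\bs V$ have zero mean on $\Gamma$ and satisfy $a(\cN v,\bs z)=\langle v,z_\Gamma\rangle$ for all $\bs z\in\bs V$. The norm $|v|_*:=|\cN v|_a$ is equivalent to that of $V_\Gamma^*$, and for every $\delta>0$
\begin{equation}\label{int}
|v|_{H_\Gamma}^2\le\delta|\nabla_\Gamma v|_{H_\Gamma}^2+C_\delta|v|_*^2\quad\mbox{if }v\in V_\Gamma\mbox{ has zero mean.}
\end{equation}
Let $\cD$ be the harmonic extension and $\cG$ the inverse of the Dirichlet Laplacian $-\Delta$. Green's formula gives $(q,\cD v)_H=-(\dn\cG q,v)_{H_\Gamma}$. Hence, by elliptic regularity,
\begin{equation}\label{har}
|\cD v|_H\le C|v|_{H_\Gamma},\qquad |(q,\cD v)_H|\le C|q|_V|v|_{V_\Gamma^*}.
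\end{equation}
Let $\Pi_j$ be the orthogonal projection of $H$ onto the span of the first $j$ Dirichlet eigenfunctions, with $\Pi_0=0$. Since $|\nabla(z-\cD z_\Gamma)|_H\le|\nabla z|_H$, we have
\begin{equation}\label{spec}
|z|_H\le\lambda_j^{-1/2}|\nabla z|_H+|\Pi_{j-1}z|_H+C|z_\Gamma|_{H_\Gamma}\quad\mbox{for all }\bs z\in\bs V.
\end{equation}
Let $\bs V_m$ be the set of those $\bs z\in\bs V$ for which $z_\Gamma$ has mean $m_\Gamma$. By (A7), $\cW(r)\ge-\kappa r^2/2-C$ for some $\kappa\in(0,\lambda_1)$, while $\cW_\Gamma(r)\ge-L_\Gamma r^2/2$. Thus \eqref{spec} with $j=1$ and \eqref{int} give
\begin{equation}\label{coer}
E(t,\bs z)\ge c|\bs z|_{\bs V}^2-C\bigl(1+|z_\Gamma-m_\Gamma|_*^2\bigr)\quad\mbox{for all }\bs z\in\bs V_m,\ t\in[0,T].
\end{equation}

The Yosida approximations inherit (A5) (cf.\ \cite{CC13,CF20b}):
\begin{equation}\label{yos}
|\beta_\varepsilon|\le\varrho|\beta_{\Gamma,\varepsilon}|+c_0\quad\mbox{on }\R.
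\end{equation}
Indeed, let $r>0$ and $b:=\beta_\varepsilon(r)>b_\Gamma:=\beta_{\Gamma,\varepsilon}(r)$. Then $0\le r-\varepsilon b<r-\varepsilon b_\Gamma$, so that $b\le\beta^\circ(r-\varepsilon b_\Gamma)\le\varrho b_\Gamma+c_0$. The case $r<0$ is symmetric.

\paragraph{Lemma 3.1.}
{\it For $\bs g\in\bs H$ there is a unique $(\bs u,\bs\xi)\in\bs W\times\bs H$ with $\xi\in\beta(u)$, $\xi_\Gamma\in\beta_\Gamma(u_\Gamma)$ and
\[
u-\Delta u+\xi=g,\qquad u_\Gamma+\dn u-\Delta_\Gamma u_\Gamma+\xi_\Gamma=g_\Gamma.
\]
It satisfies $|\bs u|_{\bs W}+|\bs\xi|_{\bs H}\le C(1+|\bs g|_{\bs H})$ and, with $C$ independent of $p\in[2,\infty)$,}
\begin{equation}\label{lp}
|\xi|_{L^p(\Omega)}\le C\bigl(1+|g|_{L^p(\Omega)}+|g_\Gamma|_{L^p(\Gamma)}\bigr).
\end{equation}

\paragraph{Proof.}
We argue as in \cite{CC13}. Uniqueness follows from monotonicity. The problem with $\beta_\varepsilon,\beta_{\Gamma,\varepsilon}$ has a weak solution with $|\bs u|_{\bs V}\le C|\bs g|_{\bs H}$. It lies in $\bs W$ by elliptic regularity and the estimate $|\dn u|_{H_\Gamma}\le C(|\Delta u|_H+|u_\Gamma|_{V_\Gamma})$. Test the system by $|\beta_\varepsilon(u)|^{p-2}\beta_\varepsilon(u)$ and its trace. By \eqref{yos},
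\[
\int_\Omega|\beta_\varepsilon(u)|^p+\frac1\varrho\int_\Gamma|\beta_\varepsilon(u_\Gamma)|^p\le\int_\Omega|g||\beta_\varepsilon(u)|^{p-1}+\int_\Gamma(|g_\Gamma|+c_0)|\beta_\varepsilon(u_\Gamma)|^{p-1},
\]
and H\"older's inequality gives \eqref{lp} for $\beta_\varepsilon(u)$. The case $p=2$ bounds $\Delta u$ in $H$, hence $\dn u$ in $H_\Gamma$. Testing the boundary equation by $\beta_{\Gamma,\varepsilon}(u_\Gamma)$, we bound this function in $H_\Gamma$, and then $\bs u$ in $\bs W$. We conclude by letting $\varepsilon\searrow0$. \fin

\medskip
We call $y=(\bs u,\bs\mu,\bs\xi)\in\cX$ a \emph{state with source} $\bs g\in\bs H$ if it satisfies \eqref{d2}--\eqref{d3} with $\tau=0$ and with $\bs g$ in place of $\bs f$. Writing $\bs\pi(\bs u):=(\pi(u),\pi_\Gamma(u_\Gamma))$, we then have
\begin{equation}\label{weak}
a(\bs u,\bs z)+(\bs\xi+\bs\pi(\bs u)-\bs g,\bs z)_{\bs H}=(\mu_\Gamma,z_\Gamma)_{H_\Gamma}\quad\mbox{for all }\bs z\in\bs V.
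\end{equation}

\paragraph{Lemma 3.2.}
{\it Let $y$ be a state with source $\bs g$, $\bs u\in\bs V_m$ and $|\bs u|_{\bs V}\le M$. Then for all $\bs z\in\bs V_m$ and $t\in[0,T]$
\begin{align}
E(t,\bs z)-E(t,\bs u)&\ge(\mu_\Gamma,z_\Gamma-u_\Gamma)_{H_\Gamma}+(\bs g-\bs f(t),\bs z-\bs u)_{\bs H}\nonumber\\
&\quad-\frac L2|z-u|_H^2-C|z_\Gamma-u_\Gamma|_*^2,\label{sub}\\
|y|_\cX&\le C_M\bigl(1+|\bs\mu|_a+|\bs g|_{\bs H}\bigr),\label{reg}
\end{align}
where $C$ does not depend on $M$. If states $y_n$ converge weakly in $\cX$ to $y$ and their sources converge in $\bs H$ to $\bs g$, then $y$ is a state with source $\bs g$, $\widehat\beta(u_n)\to\widehat\beta(u)$ in $L^1(\Omega)$, and $E(t,\bs u_n)\to E(t,\bs u)$.}

\paragraph{Proof.}
By convexity and (A4), the left side of \eqref{sub} is at least
\[
a(\bs u,\bs z-\bs u)+(\bs\xi+\bs\pi(\bs u)-\bs f(t),\bs z-\bs u)_{\bs H}+\frac12|\bs z-\bs u|_a^2-\frac L2|z-u|_H^2-\frac{L_\Gamma}2|z_\Gamma-u_\Gamma|_{H_\Gamma}^2.
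\]
So \eqref{sub} follows from \eqref{weak} and \eqref{int}.

Choose $\delta>0$ with $m_\Gamma\pm\delta\in D(\beta_\Gamma)$. Then $\xi(u-m_\Gamma)\ge\delta|\xi|-\max_\pm\widehat\beta(m_\Gamma\pm\delta)$, and likewise on $\Gamma$. Hence \eqref{weak} with $\bs z=\bs u-m_\Gamma(1,1)$ bounds the $L^1$ norms of $\xi$ and $\xi_\Gamma$ by the right side of \eqref{reg}. Taking $\bs z=(1,1)$ we get the same bound for the mean of $\mu_\Gamma$, hence for $|\bs\mu|_{\bs V}$. Now Lemma~3.1 gives \eqref{reg}.

The last assertion follows from the compactness of $\bs W\subset\bs V$, maximal monotonicity, and the inequality $|\widehat\beta(u_n)-\widehat\beta(u)|\le(|\xi_n|+|\xi|)|u_n-u|$ together with its analogue on $\Gamma$. \fin

\subsection{A priori estimates}

We say that $y_n=(\bs u_n,\bs\mu_n,\bs\xi_n)$ is an \emph{approximating sequence} if the following hold.
\begin{enumerate}
\item[(B1)] $y_n$ is bounded in $L^2(0,T;\cX)$ and $\bs u_n$ in $L^\infty(0,T;\bs V)$. For a.a.\ $t$, $y_n(t)$ is a state with source $\bs g_n(t)$, where $\bs g_n\to\bs f$ in $L^2(0,T;\bs H)$.
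\item[(B2)] There are $v_n\in H^1(0,T;V_\Gamma^*)$ such that $v_n(0)=u_{0\Gamma}$, $v_n-u_{\Gamma,n}\to0$ in $L^\infty(0,T;V_\Gamma^*)$, and $\langle v_n',z_\Gamma\rangle+a(\bs\mu_n,\bs z)=0$ for all $\bs z\in\bs V$.
\item[(B3)] $e_n:=E(\cdot,\bs u_n)$ is bounded in $BV(0,T)$, and for $0\le\eta\in C_c^\infty(0,T)$
\[
\limsup_{n\to\infty}\int_0^T\Bigl\{-e_n\eta'+\bigl(|\bs\mu_n|_a^2+(\bs f',\bs u_n)_{\bs H}\bigr)\eta\Bigr\}dt\le0.
\]
\end{enumerate}

\paragraph{Lemma 3.3.}
{\it The solutions of $({\rm P})_\tau$, $\tau>0$, satisfy $\tau|\partial_tu|_{L^2(0,T;H)}^2\le C$. Along any sequence $\tau_n\searrow0$ they form an approximating sequence.}

\paragraph{Proof.}
For a.a.\ $t$, a solution is a state with source $(f-\tau\partial_tu,f_\Gamma)$. By \eqref{d1}, $\bs u(t)\in\bs V_m$ and $|u_\Gamma'|_*=|\bs\mu|_a$. The function $e:=E(\cdot,\bs u)$ is integrable, because $0\le\widehat\beta(u)\le\xi u$ and similarly on $\Gamma$. Apply \eqref{sub} at time $t$ with $\bs z=\bs u(t\pm h)$, divide by $h$ and let $h\searrow0$ in the sense of distributions. The quadratic terms disappear, and the two signs give
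\begin{equation}\label{en}
e'=-|\bs\mu|_a^2-\tau|\partial_tu|_H^2-(\bs f',\bs u)_{\bs H}.
\end{equation}
With $\bs z=\bs u_0$, \eqref{sub} gives $e(t)\le E(0,\bs u_0)+C_\tau t^{1/2}(|\bs\mu(t)|_a+|\partial_tu(t)|_H)+o(1)$ as $t\searrow0$. The bracket is square integrable, so the middle term has essential lower limit zero. Thus $e(0+)\le E(0,\bs u_0)$.

Now integrate \eqref{en} and use \eqref{coer} together with
\[
|u_\Gamma(t)-m_\Gamma|_*^2\le C+\delta\int_0^t|\bs\mu|_a^2\,ds+C_\delta\int_0^t|\bs u|_{\bs V}^2\,ds.
\]
For small $\delta$ we obtain
\[
|\bs u(t)|_{\bs V}^2+\int_0^t\bigl(|\bs\mu|_a^2+\tau|\partial_tu|_H^2\bigr)ds\le C+C\int_0^t(1+|\bs f'|_{\bs H})|\bs u|_{\bs V}^2\,ds.
\]
Gronwall's lemma, \eqref{reg} and \eqref{en} yield all the claims, with $v_n=u_{\Gamma,n}$. \fin

\paragraph{Lemma 3.4.}
{\it There is an approximating sequence such that}
\begin{equation}\label{gap}
E_\Omega(t,u_n(t))-\min\bigl\{E_\Omega(t,z):z\in V,\ z_{|_\Gamma}=u_{\Gamma,n}(t)\bigr\}\to0\quad\mbox{for a.a.\ }t.
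\end{equation}

\paragraph{Proof.}
Let $h:=T/n$ be small, $t_k:=kh$ and $\bs u^{-1}:=\bs u_0$. For $k=0,\dots,n$, let $\bs z^k$ minimize $E(t_k,\cdot)$ under the constraint $z_\Gamma=u_\Gamma^{k-1}$. Then let $\bs u^k$ minimize
\[
E(t_k,\bs z)+\frac L2|z-z^k|_H^2+\frac1{2h}|z_\Gamma-u_\Gamma^{k-1}|_*^2\quad\mbox{over }\bs z\in\bs V_m.
\]
Both minimizers exist by \eqref{coer}. The last functional is the sum of a convex and a $C^1$ functional on $\bs V$, and constants near $m_\Gamma$ have finite energy. Hence the constraint on the mean has a Lagrange multiplier $c^k$. Put $\bs\mu^k:=-h^{-1}\cN(u_\Gamma^k-u_\Gamma^{k-1})+c^k(1,1)$. The Euler--Lagrange inequality is the weak form of a problem as in Lemma~3.1, and weak solutions of that problem are unique. So there is $\bs\xi^k$ such that $y^k=(\bs u^k,\bs\mu^k,\bs\xi^k)$ is a state with source $\bs f(t_k)-(L(u^k-z^k),0)$.

Put $d_k:=E(t_k,\bs u^{k-1})-E(t_k,\bs z^k)\ge0$. Inequality \eqref{sub} with $\bs z=\bs z^k$ reads
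\begin{equation}\label{den}
E(t_k,\bs u^k)+(1-Ch)h|\bs\mu^k|_a^2+\frac L2|u^k-z^k|_H^2+d_k\le E(t_k,\bs u^{k-1}).
\end{equation}
For $k\ge1$ the right side equals $E(t_{k-1},\bs u^{k-1})-\int_{t_{k-1}}^{t_k}(\bs f',\bs u^{k-1})_{\bs H}\,dt$. Also,
\[
|u_\Gamma^k-m_\Gamma|_*^2\le C+2h\sum_{j\le k}|\bs\mu^j|_a|u_\Gamma^j-m_\Gamma|_*.
\]
As in Lemma~3.3, \eqref{coer} and the discrete Gronwall lemma give
\[
\max_k|\bs u^k|_{\bs V}^2+\sum_k\bigl(h|\bs\mu^k|_a^2+|u^k-z^k|_H^2+d_k\bigr)\le C.
\]

On $[t_k,t_{k+1})$ let $y_n:=y^k$, and let $v_n$ go affinely from $u_\Gamma^{k-1}$ to $u_\Gamma^k$. The last estimate and \eqref{reg} imply (B1) and (B2). The function $e_n+\int_0^t(\bs f',\bs u_n)_{\bs H}$ is a bounded step function whose jump at $t_k$ is at most $-(1-Ch)h|\bs\mu^k|_a^2$. This gives (B3). Finally, the minimizers in \eqref{gap} are bounded in $V$, so the left side of \eqref{gap} is at most $d_{k+1}+C|f(t)-f(t_{k+1})|_H$ on $[t_k,t_{k+1})$. It therefore tends to zero in $L^1(0,T)$, and a.e.\ along a subsequence. \fin

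\section{Proof of the main theorems}

\subsection{Passage to the limit}

Let $y_n$ be an approximating sequence. By the theorems of Ascoli and Helly, after extracting a subsequence we have
\begin{gather*}
v_n\to v\quad\mbox{weakly in }H^1(0,T;V_\Gamma^*)\mbox{ and strongly in }C([0,T];V_\Gamma^*),\\
e_n\to e\quad\mbox{a.e.\ and in }L^1(0,T),\qquad \bs g_n(t)\to\bs f(t)\quad\mbox{in }\bs H\mbox{ for a.a.\ }t,
\end{gather*}
where $e$ has bounded pointwise variation. We write $e'$ for its pointwise derivative and $De$ for its distributional derivative.

Let $S(t)$ be the set of weak limits in $\cX$ of subsequences of $y_n(t)$. By Lemma~3.2, there is a set $I\subset(0,T)$ of full measure such that $v$, $\bs f$, $e$ are differentiable at each $t\in I$, and every $y=(\bs u,\bs\mu,\bs\xi)\in S(t)$ is a state with source $\bs f(t)$ satisfying
\[
u_\Gamma=v(t),\qquad E(t,\bs u)=e(t).
\]
When (A8) or \eqref{gap} is available, we also require it to hold at every $t\in I$. The \emph{chain rule} is the assertion that, for a.a.\ $t\in I$,
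\begin{equation}\label{cr}
e'(t)=P(t,y):=\langle v'(t),\mu_\Gamma\rangle-(\bs f'(t),\bs u)_{\bs H}\quad\mbox{for all }y\in S(t).
\end{equation}
The next lemma adapts the principle of \cite{RS06}. Limits along subsequences depending on time are used as in \cite{DFT05}.

\paragraph{Lemma 4.1.}
{\it If the chain rule holds, then $({\rm P})_0$ has a solution $y=(\bs u,\bs\mu,\bs\xi)$ which satisfies \eqref{bal} and $y(t)\in S(t)$ for a.a.\ $t$. Along a subsequence, $|v_n'-u_\Gamma'|_*=|\bs\mu_n-\bs\mu|_a\to0$ in $L^q(0,T)$ for all $q<2$.}

\paragraph{Proof.}
Put $P_n(t):=P(t,y_n(t))$. Since $P(t,\cdot)$ is weakly continuous, \eqref{cr} shows that $(P_n-e')\chi_{\{|y_n|_\cX\le M\}}\to0$ a.e., for every $M$. By (B1) and Chebyshev's inequality, $P_n\to e'$ in measure. The bound $|P_n|\le|v'|_{V_\Gamma^*}|y_n|_\cX+C|\bs f'|_{\bs H}$ gives equi-integrability, so $P_n\to e'$ in $L^1(0,T)$.

With $\bs\mu_*:=-\cN v'$ we have
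\[
|\bs\mu_n|_a^2+(\bs f',\bs u_n)_{\bs H}=|\bs\mu_n-\bs\mu_*|_a^2+a(\bs\mu_n-\bs\mu_*,\bs\mu_*)-P_n.
\]
The middle term on the right tends to zero in distributions, by (B2). Let $\sigma_0$ be the weak star limit of a subsequence of the measures $|\bs\mu_n-\bs\mu_*|_a^2\,dt$. Then (B3) gives
\[
0\le\sigma_0\le\sigma:=e'\,dt-De\quad\mbox{on }(0,T),
\]
and $\sigma$ is singular. Hence there are compact sets $K\subset(0,T)$, of measure arbitrarily close to $T$, with $\limsup\int_K|\bs\mu_n-\bs\mu_*|_a^2\,dt\le\sigma_0(K)=0$. So $|\bs\mu_n-\bs\mu_*|_a\to0$ in measure, in $L^q(0,T)$ for $q<2$, and a.e.\ along a further subsequence.

By Fatou's lemma, $\rho:=1+\liminf|y_n|_\cX$ belongs to $L^2(0,T)$. Let $S_0(t)\subset S(t)$ be the set of weak limit points of those $y_n(t)$ whose norm is at most $\rho(t)$. Embed $\cX$ compactly in a separable Hilbert space $\cX_-$. For a.a.\ $t$, the set $S_0(t)$ is nonempty and compact in $\cX_-$. Its distance from a point $x\in\cX_-$ is the lower limit of $|x-y_n(t)|_{\cX_-}$ over those $n$, and so is measurable in $t$. By the Kuratowski--Ryll-Nardzewski and Pettis theorems, there is a selection $y(t)\in S_0(t)$ that is measurable with values in $\cX$.

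Then $y\in L^2(0,T;\cX)$, $\bs u\in L^\infty(0,T;\bs V)$ and $u_\Gamma=v$. Equations \eqref{d2}--\eqref{d3} hold because $y(t)$ is a state, and \eqref{d1} holds because $|\bs\mu-\bs\mu_*|_a=0$. Finally, $e'=P(t,y(t))=-|\bs\mu|_a^2-(\bs f',\bs u)_{\bs H}$ a.e., which is \eqref{bal}. \fin

\subsection{Chain rule}

Consider the set
\[
B:=\{(t,y):t\in I,\ y\in S(t),\ P(t,y)\ne e'(t)\}
\]
with the \emph{strong} topology of the separable space $\R\times\cX$. A subset of $B$ is called \emph{negligible} if its projection on the time axis is a null set. We must show that $B$ is negligible.

In this subsection, we fix $(t,y)\in B$ and let $(s,\tilde y)\in B$ tend to $(t,y)$ with $h:=|s-t|>0$. The symbols $O$ and $o$ refer to this limit and need not be uniform in $(t,y)$. Bars denote differences: $\bar u:=\tilde u-u$, $\bar{\bs f}:=\bs f(s)-\bs f(t)$, and so on. By differentiability at $t$ and interpolation,
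\begin{equation}\label{small}
|\bar{\bs f}|_{\bs H}+|\bar u_\Gamma|_*=O(h),\qquad |\bar u_\Gamma|_{H^{1/2}(\Gamma)}^2\le C|\bar u_\Gamma|_*|\bar u_\Gamma|_{W_\Gamma}=o(h).
\end{equation}
Define $\theta:=(\dn\bar u,\bar u_\Gamma)_{H_\Gamma}$ and
\begin{align*}
R_\Omega&:=E_\Omega(t,\tilde u)-E_\Omega(t,u)-(\dn u,\bar u_\Gamma)_{H_\Gamma},\\
R_\Gamma&:=E_\Gamma(t,\tilde u_\Gamma)-E_\Gamma(t,u_\Gamma)-(\mu_\Gamma-\dn u,\bar u_\Gamma)_{H_\Gamma}.
\end{align*}
Their sum $R$ equals $e(s)-e(t)+(\bar{\bs f},\tilde{\bs u})_{\bs H}-(\mu_\Gamma,\bar u_\Gamma)_{H_\Gamma}$. Hence
\begin{equation}\label{R}
R=\bigl(e'(t)-P(t,y)\bigr)(s-t)+o(h).
\end{equation}
By the equation for $u$,
\begin{equation}\label{RO}
R_\Omega=\frac12|\nabla\bar u|_H^2+\int_\Omega\bigl(\cW(\tilde u)-\cW(u)-(\xi+\pi(u))\bar u\bigr)dx,
\end{equation}
and the same formula holds on $\Gamma$ for $R_\Gamma$. We subtract the equations for $y$ from those for $\tilde y$, test by $\bar u$ and $\bar u_\Gamma$, and use \eqref{small} and $|\bar\mu_\Gamma|_{V_\Gamma}=o(1)$. This gives
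\begin{gather}
0\le A_\Omega:=|\nabla\bar u|_H^2+(\bar\xi,\bar u)_H\le\theta+L|\bar u|_H^2+o(h),\label{AO}\\
0\le A_\Gamma:=|\nabla_\Gamma\bar u_\Gamma|_{H_\Gamma}^2+(\bar\xi_\Gamma,\bar u_\Gamma)_{H_\Gamma}=-\theta+o(h).\label{AG}
\end{gather}
Since $0\le\widehat\beta(\tilde u)-\widehat\beta(u)-\xi\bar u\le\bar\xi\bar u$, and similarly on $\Gamma$, we also have
\begin{equation}\label{RA}
|R_\Omega|\le A_\Omega+L|\bar u|_H^2,\qquad |R_\Gamma|\le A_\Gamma+o(h).
\end{equation}

\paragraph{Lemma 4.2.}
{\it Let $B'\subset B$, $k\ge2$, and let $x:B'\to\R^k$ be a map. Suppose that at every point of $B'$ we have $R=O(|\bar x|^k)+o(h)$ for limits taken within $B'$. Then $B'$ is negligible.}

\paragraph{Proof.}
Fix a countable base of the topology. The coefficient in \eqref{R} is nonzero. So each $(t,y)\in B'$ has a basic neighborhood $U$ and an integer $j$ such that $|s-t|\le j|\bar x|^k$ for all $(s,\tilde y)\in B'\cap U$. On the set of points with a given pair $(U,j)$, the time is therefore a function $t=\vartheta(x)$ with $|\vartheta(x)-\vartheta(\tilde x)|\le j|x-\tilde x|^k$. By Lemma~B in the Appendix, each of these countably many sets is negligible. \fin

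\paragraph{Lemma 4.3.}
{\it Under {\rm (S3)}, the chain rule holds.}

\paragraph{Proof.}
Adding \eqref{AO} and \eqref{AG}, we get $|\nabla\bar u|_H^2\le A_\Omega+A_\Gamma\le L|\bar u|_H^2+o(h)$. As $L<\lambda_3$, \eqref{spec} with $j=3$ gives $|\bar u|_H^2\le C|\Pi_2\bar u|_H^2+o(h)$. By \eqref{RA}, $|R|\le2L|\bar u|_H^2+o(h)$. So Lemma~4.2 applies with $B'=B$, $k=2$ and $x=\Pi_2u$. \fin

\paragraph{Lemma 4.4.}
{\it Under {\rm (S1)} or {\rm (S2)}, the chain rule holds.}

\paragraph{Proof.}
\emph{Step 1: separation.} We claim that $u(\overline\Omega)\subset D(\beta)$ for $(t,y)\in B$. Only (S2) needs an argument, which is of the kind used in \cite{GP25}. Since $\dim\Gamma\le2$, we have $|\mu_\Gamma|_{L^p(\Gamma)}\le C\sqrt p\,|\mu_\Gamma|_{V_\Gamma}$. Thus \eqref{lp} and (A8) give $|\xi|_{L^p(\Omega)}=O(\sqrt p)$ as $p\to\infty$. Suppose that $u\in W\subset C^{1/2}(\overline\Omega)$ takes the value $r_*$ at $x_0$. Then $\bigl|\ln|u-r_*|\bigr|\ge p/2-C$ on $\Omega\cap B(x_0,e^{-p})$, a set of measure at least $ce^{-dp}$. By (S2), $|\xi|_{L^p(\Omega)}/\sqrt p\to\infty$, a contradiction.

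\emph{Step 2: finite-dimensional reduction.} Let $Y:=W\cap H_0^1(\Omega)$. On the open set $\mathcal O$ of all $(p,w)\in W\times Y$ with $(p+w)(\overline\Omega)\subset D(\beta)$, define the $C^\infty$ maps
\[
N(p,w):=\int_\Omega\Bigl(\frac12|\nabla w|^2+\cW(p+w)\Bigr)dx,\qquad F(p,w):=-\Delta w+\cW'(p+w)\in H.
\]
Let $Z:=\{F=0\}$, so that $\partial_wN=0$ on $Z$. The formulas
\[
p:=\cD u_\Gamma+\cG f(t),\qquad w:=u-p
\]
define a continuous map from $B$ to $Z$.

A $C^\infty$ map $G(p,x)$, where $p\in W$ and $x$ varies in a Banach space, is called \emph{admissible} if, for each $j\ge0$, the norm of $\partial_p\partial_x^jG(p,x)q$ is at most $C|q|_H$, locally uniformly in $(p,x)$. The maps $N$ and $F$ are admissible, because $Y\subset L^\infty(\Omega)$. Admissibility is preserved by differentiation in $x$, by composition in $x$, and by the implicit function theorem. Indeed, in each case every term of a derivative $\partial_p\partial_x^j$ of the new map contains $q$ only through one derivative of that type of an old map, and the other factors are locally bounded.

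A \emph{chart} of dimension $n$ consists of an admissible map $\omega:U\to Y$ on an open set $U\subset W\times\R^n$, with $(p,\omega(p,x))\in\mathcal O$, and a bounded linear map $\ell:Y\to\R^n$. It \emph{carries} $(p,w)\in Z$ if $(p,\ell w)\in U$ and $w=\omega(p,\ell w)$.

At a given point of $Z$, let $\Pi$ be the orthogonal projection onto the finite-dimensional kernel of the self-adjoint operator $\partial_wF$. Then $\partial_wF+\Pi:Y\to H$ is an isomorphism. Solving $F-\Pi F+\Pi w=x$ for $w$, with $x$ in this kernel, gives a chart with $\ell=\Pi$ which carries all nearby points of $Z$. By separability, countably many charts carry all of $Z$.

\emph{Step 3: flat points.} We use the induction from the proof of Sard's theorem in \cite{Mil65}, with $p$ as a parameter. For a chart, put $\Phi(p,x):=N(p,\omega(p,x))$. At a carried point, $\nabla_x\Phi(p,\ell w)=0$. Call the point \emph{flat} if all $\partial_x^\alpha\Phi$ with $|\alpha|\ge1$ vanish at $(p,\ell w)$.

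If a carried point is not flat, there are $G=\partial_x^\alpha\Phi$ and $i$ such that $G=0\ne\partial_{x_i}G$ there. The set $\{G=0\ne\partial_{x_i}G\}$ is covered by countably many admissible graphs $x_i=\gamma(p,x')$, where $x'$ denotes the other coordinates. Insert $\gamma$ in $\omega$ and drop the $i$th component of $\ell$. We obtain countably many charts of dimension $n-1$ which carry all the non-flat points of the given chart. In dimension zero every point is flat. By induction, there is a countable family of charts such that each point of $Z$ is a flat point of one of them.

\emph{Step 4: estimate of $R$.} Let $B'\subset B$ correspond to the flat points of one chart, and put $x:=\ell w$, $k:=\max\{n,2\}$. It suffices to verify the hypothesis of Lemma~4.2 on $B'$.

The function $q:=\cW'(\tilde u)-\cW'(u)$ tends to zero in $V$. By \eqref{har} and \eqref{small},
\begin{equation}\label{pq}
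|\bar p|_V^2=o(h),\qquad (q,\bar p)_H=o(h).
\end{equation}
From $\bar u=\cD\bar u_\Gamma+\cG(\bar f-q)$ we get in the same way
\[
\theta=|\nabla\cD\bar u_\Gamma|_H^2+(q-\bar f,\cD\bar u_\Gamma)_H=o(h).
\]
Thus $R_\Gamma=o(h)$ by \eqref{AG} and \eqref{RA}. Next, $(\nabla\bar p,\nabla\bar w)_H=(\bar f,\bar w)_H=o(h)$ and $(\nabla w,\nabla\bar w)_H=-(\cW'(u),\bar w)_H$. So \eqref{RO} becomes
\[
R_\Omega=N(\tilde p,\tilde w)-N(p,w)-(\cW'(u),\bar p)_H+o(h).
\]
Put $\hat w:=\omega(p,\tilde x)$. By flatness, $N(p,\hat w)-N(p,w)=O(|\bar x|^k)$. By admissibility, $|\hat w-\tilde w|_Y=O(|\bar p|_H)$. Since $\partial_wN(\tilde p,\tilde w)=0$ and $\cW''$ is bounded on the relevant range, Taylor's formula gives
\[
N(p,\hat w)=N(\tilde p,\tilde w)-(\cW'(\tilde u),\bar p)_H+O(|\bar p|_H^2).
\]
Together with \eqref{pq}, these relations yield $R=O(|\bar x|^k)+o(h)$. \fin

\paragraph{Lemma 4.5.}
{\it Assume {\rm (A8)} and \eqref{gap}. For $t\in I$ and $y\in S(t)$, the function $u$ minimizes $E_\Omega(t,\cdot)$ among the functions with trace $v(t)$. Moreover, the chain rule holds.}

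\paragraph{Proof.}
Let $z\in V$ have trace $v(t)$ and finite energy, and let $\chi\in C_c^\infty(\Omega)$, $0\le\chi\le1$. Use $\chi z+(1-\chi)u_n(t)$ as a competitor in \eqref{gap}, and estimate its $\widehat\beta$ term by convexity. Pass to the limit by Lemma~3.2, along a subsequence converging weakly to $y$. Then let $\chi\to1$ in such a way that $\chi(z-u)\to z-u$ in $H_0^1(\Omega)$. We obtain $E_\Omega(t,u)\le E_\Omega(t,z)$.

Let $B_M$ be the part of $B$ on which
\[
|y|_\cX+|f(t)|_V+|f(t)|_{L^\infty(\Omega)}+|f_\Gamma(t)|_{L^\infty(\Gamma)}\le M.
\]
By Lemma~4.2 with a constant map $x$, it suffices to prove that $R=o(h)$ within each $B_M$. On $B_M$ we have
\begin{equation}\label{beq}
u_\Gamma-\Delta_\Gamma u_\Gamma+\xi_\Gamma=\mu_\Gamma+g_2,\qquad g_2:=f_\Gamma(t)+u_\Gamma-\pi_\Gamma(u_\Gamma)-\dn u.
\end{equation}
The right side is bounded in $L^4(\Gamma)$, since $H^{1/2}(\Gamma)\subset L^4(\Gamma)$. Testing the Yosida approximation of \eqref{beq} by $\beta_{\Gamma,\varepsilon}^3$ bounds $\xi_\Gamma$ in $L^4(\Gamma)$, hence $u_\Gamma$ in $W^{2,4}(\Gamma)$. By \eqref{lp}, $u$ is then bounded in $W^{2,4}(\Omega)\subset C^1(\overline\Omega)$. So $g_2$ is bounded in $L^\infty(\Gamma)$.

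We now exchange the boundary values of $u$ and $\tilde u$. Let $z$ and $\tilde z$ solve
\begin{align*}
-\Delta z+\beta(z)&\ni f(t)-\pi(u),& z_{|_\Gamma}&=\tilde u_\Gamma,\\
-\Delta\tilde z+\beta(\tilde z)&\ni f(s)-\pi(\tilde u),& \tilde z_{|_\Gamma}&=u_\Gamma.
\end{align*}
By Lemma~A in the Appendix these solutions exist, the functions $u,\tilde u,z,\tilde z$ are bounded in $W$, and their normal derivatives are bounded in $V_\Gamma$. Monotonicity gives
\begin{equation}\label{mon}
|\nabla(z-u)|_H^2\le(\dn(z-u),\bar u_\Gamma)_{H_\Gamma}.
\end{equation}
Hence $z\to u$ in $V$, and consequently $\dn(z-u)\to0$ weakly in $V_\Gamma$. Since $\bar u_\Gamma/(s-t)\to v'(t)$ strongly in $V_\Gamma^*$, the right side of \eqref{mon} is $o(h)$. By \eqref{spec} and \eqref{small}, so is $|z-u|_H^2$. The same reasoning applies to $\tilde z-\tilde u$. It also gives $\theta=o(h)$, whence $R_\Gamma=o(h)$.

The minimality of $\tilde u$ at time $s$ implies
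\[
E_\Omega(t,\tilde u)\le E_\Omega(t,z)+(\bar f,\tilde u-z)_H=E_\Omega(t,z)+o(h).
\]
The equation for $z$, convexity and (A4) imply
\[
E_\Omega(t,z)\le E_\Omega(t,u)+(\dn z,\bar u_\Gamma)_{H_\Gamma}+\frac L2|z-u|_H^2.
\]
Thus $R_\Omega\le o(h)$. Using $\tilde z$ and the minimality of $u$, we find in the same way $E_\Omega(s,u)\le E_\Omega(s,\tilde u)-(\dn\tilde u,\bar u_\Gamma)_{H_\Gamma}+o(h)$. This is $-R_\Omega\le o(h)$, because $\theta$ and $(\bar f,\bar u)_H$ are $o(h)$. \fin

\subsection{Proof of Theorems 2.1--2.3}

\paragraph{Proof of Theorem 2.1.}
Apply Lemmas~4.5 and 4.1 to the sequence of Lemma~3.4. \fin

\paragraph{Proof of Theorem 2.2.}
The solutions form an approximating sequence by Lemma~3.3, and the chain rule holds by Lemma~4.3 or 4.4. Lemma~4.1 gives all the assertions except the convergence in $C([0,T];H_\Gamma)\cap L^2(0,T;V_\Gamma)$. This follows from the Aubin--Lions--Simon lemma, since $u_{\Gamma,n}$ is bounded in $H^1(0,T;V_\Gamma^*)\cap L^\infty(0,T;V_\Gamma)\cap L^2(0,T;W_\Gamma)$. \fin

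\paragraph{Proof of Theorem 2.3.}
The condition $L<\lambda_1$ implies (A7) and (S3), so a solution exists by Theorem~2.2. Let $\bar{\bs u}:=\bs u_\tau-\bs u$. Test the difference of \eqref{d1} by $\cN\bar u_\Gamma$ and the differences of \eqref{d2}--\eqref{d3} by $\bar{\bs u}$. We get
\[
\frac12\frac d{dt}|\bar u_\Gamma|_*^2+|\bar{\bs u}|_a^2\le L|\bar u|_H^2+L_\Gamma|\bar u_\Gamma|_{H_\Gamma}^2+\tau|\partial_tu_\tau|_H|\bar u|_H.
\]
By \eqref{spec} with $j=1$ and \eqref{int},
\[
\frac d{dt}|\bar u_\Gamma|_*^2+c|\bar{\bs u}|_{\bs V}^2\le C|\bar u_\Gamma|_*^2+C\tau^2|\partial_tu_\tau|_H^2.
\]
Lemma~3.3 and Gronwall's lemma give the error estimate. The same computation for two solutions of $({\rm P})_0$ gives uniqueness. \fin

\section*{Appendix}
\renewcommand{\theequation}{a.\arabic{equation}}
\setcounter{equation}{0}

\paragraph{Lemma A.}
{\it Assume {\rm (A3)} and {\rm (A5)}. Let $g\in V\cap L^\infty(\Omega)$, $g_1\in V_\Gamma$ and $g_2\in L^\infty(\Gamma)$ have norms at most $M$. Then the problem
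\[
z_\Gamma-\Delta_\Gamma z_\Gamma+\beta_\Gamma(z_\Gamma)\ni g_1+g_2\quad\mbox{on }\Gamma,\qquad-\Delta z+\beta(z)\ni g\quad\mbox{in }\Omega
\]
has a unique solution $\bs z\in\bs W$, and $|\bs z|_{\bs W}+|\dn z|_{V_\Gamma}\le C$, where $C$ depends only on $\Omega$, $\varrho$, $c_0$ and $M$.}

\paragraph{Proof.}
Uniqueness follows from monotonicity. By \eqref{yos}, regularization of the data and weak compactness, it suffices to prove the estimate for Lipschitz continuous $\beta,\beta_\Gamma$ and smooth data. Then $z\in W^{3,p}(\Omega)$ for all $p<\infty$, so $z\in C^2(\overline\Omega)$, and
\begin{equation}\label{par}
\nabla\Delta z=b\nabla z-\nabla g,\qquad0\le b\in L^\infty(\Omega).
\end{equation}
Testing the first equation by $\beta_\Gamma(z_\Gamma)$ bounds this function in $H_\Gamma$, and hence $z_\Gamma$ in $W_\Gamma\subset L^\infty(\Gamma)$. By (A5), $(\Delta z)_{|_\Gamma}=\beta(z_\Gamma)-g_{|_\Gamma}$ is bounded in $H_\Gamma$.

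\emph{Step 1: a majorant of $\Delta z$ in $V$.} Let $\psi_\Gamma-\Delta_\Gamma\psi_\Gamma=g_1$. Extend $\cD\psi_\Gamma$ to a function $\psi$ bounded in $H^{7/2}(\R^d)$. Then $\psi$ is bounded in $C^1$, and $D^2\psi$ in $W^{1,3}\cap L^8\cap L^{18}$. So $|D^2\psi|^4$ is bounded in $H^1(\R^d)$. The Hardy--Littlewood maximal operator is bounded on $H^1(\R^d)$ \cite{Kin97}, so the maximal function $\Theta$ of $|D^2\psi|^4$ is also bounded there.

Fix $x\in\Omega$ with $\Theta(x)<\infty$. Morrey's inequality for $\nabla\psi$, on balls centered at $x$, shows that
\[
r(x'):=\psi(x')-\psi(x)-\nabla\psi(x)\cdot(x'-x)+K|x'-x|^2\ge0
\]
for all $x'$, where $K:=C(1+\Theta(x))\ge1$. As in the nondegeneracy argument for the obstacle problem \cite{Caf98}, consider a maximum point $x'\in\overline\Omega$ of $z-r$. Since $r(x)=0$, we have $z(x)\le z(x')$. If $x'\in\Omega$, then $\Delta z(x')\le2dK$. If $x'\in\Gamma$, then $\Delta_\Gamma(z_\Gamma-\psi_\Gamma)(x')\le CK$, so that
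\[
\beta_\Gamma(z_\Gamma)=\Delta_\Gamma(z_\Gamma-\psi_\Gamma)+\psi_\Gamma-z_\Gamma+g_2\le CK\quad\mbox{at }x'.
\]
In both cases, using (A5) in the second, $\beta(z(x))\le\beta(z(x'))\le CK$. The lower bound is symmetric. Hence
\[
|\Delta z|\le\Psi:=C(1+\Theta)\quad\mbox{a.e.\ in }\Omega,\qquad|\Psi|_V\le C,\qquad|z|_W\le C.
\]

\emph{Step 2: an estimate for the direction of $\nabla z$.} Put $A:=D^2z$ and $J:=|\nabla_\Gamma\dn z|_{H_\Gamma}$. On $\Gamma$, the tangential block of $A$ is $\nabla_\Gamma^2z_\Gamma+O(|\dn z|)$, which is bounded in $H_\Gamma$. The mixed block is $\nabla_\Gamma\dn z+O(|\nabla_\Gamma z_\Gamma|)$. The normal entry is determined by $\Delta z$ and the tangential block. Thus $|A|_{H_\Gamma}\le C(1+J)$.

For $\kappa>0$ define
\[
w:=(|\nabla z|^2+\kappa^2)^{1/2},\qquad n:=\frac{\nabla z}w,\qquad\Lambda:=\frac{|A|^2-|An|^2}w\ge0.
\]
The numerator of $\Lambda$ is a regularization of the quantity used in \cite{SZ98}. We have $\nabla w=An$ and, by \eqref{par}, $\Delta w=\Lambda+n\cdot\nabla\Delta z\ge\Lambda-|\nabla g|$. Multiplying by $\Psi$ and integrating by parts, we obtain
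\begin{equation}\label{boc}
\int_\Omega\Psi\Lambda\le\int_\Omega\bigl(\Psi|\nabla g|+|\nabla\Psi||A|\bigr)+\int_\Gamma\Psi|A|\le C(1+J).
\end{equation}

\emph{Step 3: a Rellich identity.} Let $G:=A-(\Delta z)\,n\otimes n$. From $w\nabla n=A-n\otimes An$ we get $w|\nabla n|^2\le\Lambda$. In coordinates with $n=\alpha e_1$, $0\le\alpha<1$, we have
\[
w\Lambda=(1-\alpha^2)|Ae_1|^2+\sum_{j\ge2}|Ae_j|^2,\qquad G_{11}=(1-\alpha^2)A_{11}-\alpha^2\sum_{j\ge2}A_{jj},
\]
and the other entries of $G$ are those of the symmetric matrix $A$. Hence $|G|^2\le Cw\Lambda$, and so $|G||\nabla n|\le C\Lambda$.

Because $\nabla z$ is parallel to $n$, the term $b\nabla z$ of \eqref{par} cancels in the curl of each row of $G$. It contributes only $b(1-|n|^2)\nabla z$ to the divergence, and this has length at most $b\kappa$. Let $X$ be a smooth extension of $\bs\nu$, and put $F:=G(e_i-X_iX)$ for $i=1,\dots,d$. It follows that
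\[
|{\rm div}\,F|+|{\rm curl}\,F|\le C\bigl(|G|+|\nabla g|+\Psi|\nabla n|+b\kappa\bigr).
\]
Integrate over $\Omega$ the identity
\begin{align*}
{\rm div}\Bigl((F\cdot X)F-\frac12|F|^2X\Bigr)&=(F\cdot X)\,{\rm div}\,F+\sum_{j,k}F_kX_j(\partial_kF_j-\partial_jF_k)\\
&\quad+\sum_{j,k}F_jF_k\partial_kX_j-\frac12|F|^2\,{\rm div}\,X.
\end{align*}
With $F_{\rm tan}$ denoting the tangential part of $F$, and using $|G|\le C|A|$, we find
\[
\int_\Gamma(F\cdot\bs\nu)^2\le\int_\Gamma|F_{\rm tan}|^2+C\Bigl(1+\int_\Omega\Psi\Lambda+\kappa|b|_{L^\infty(\Omega)}\Bigr).
\]
On $\Gamma$, the vector $e_i-X_iX$ is the tangential part of $e_i$, and $|G-A|\le|\Delta z|$. So $F_{\rm tan}$ is bounded in $H_\Gamma$, and $F\cdot\bs\nu$ equals the $i$th component of $\nabla_\Gamma\dn z$ up to a term bounded in $H_\Gamma$. Sum over $i$, use \eqref{boc} and let $\kappa\searrow0$. We arrive at $J^2\le C(1+J)$, which bounds $J$. \fin

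\medskip
The next lemma is a density argument known from the borderline case of the Morse--Sard theorem; see \cite{Nor86,Bat93}.

\paragraph{Lemma B.}
{\it Let $k\ge2$, $A\subset\R^k$, and let $\vartheta:A\to\R$ satisfy $|\vartheta(x)-\vartheta(x')|\le M|x-x'|^k$ on $A$. Then $\vartheta(A)$ is a null set.}

\paragraph{Proof.}
We may assume that $A$ is compact. Coverings by cubes show that $\vartheta$ maps null sets to null sets, so it suffices to consider the density points of $A$. Fix $j\in\mathbb N$. If $x$ is a density point and $r$ is small, every ball of radius $r/j$ centered in $B(x,r)$ meets $A$. Then $x$ is joined to any point of $A\cap B(x,r)$ by $j$ steps in $A$ of length at most $3r/j$. The oscillation of $\vartheta$ on $A\cap B(x,r)$ is therefore at most $Cj^{1-k}r^k$. Cover the density points by such balls $B(x_i,r_i)$, with $r_i\le1$ and with the balls $B(x_i,r_i/5)$ disjoint. Their image has outer measure at most $Cj^{1-k}$, and we let $j\to\infty$. \fin

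\medskip
It remains to justify Remark~2. In all examples $\bs u_0=\bs0$ and $f_\Gamma=0$, and $\varphi>0$ is the first Dirichlet eigenfunction with $\max\varphi=1$.

\paragraph{Example 1 (coercivity).}
Let $\Omega$ be a ball, $\cW(r)=-\lambda_1r^2/2$, $\cW_\Gamma=0$ and $f=\varphi$. Testing \eqref{d2} with $\tau=0$ by $\varphi$ gives $|\varphi|_H^2=\int_\Gamma u_\Gamma\dn\varphi=0$, because $\dn\varphi$ is constant and $m_\Gamma=0$. So $({\rm P})_0$ has no solution.

\paragraph{Example 2 (regularity of the source).}
Let $\Omega$ be the unit disc, with polar coordinates $(r,\phi)$, and let $\cW=\cW_\Gamma=0$. Take
\[
f=\sum_{k\ge1}k^{-1/2}\cos(k^6t)\,r^k\cos k\phi\in C([0,T];H).
\]
For a solution of $({\rm P})_0$, the cosine coefficients $v_k,\mu_k$ of $u_\Gamma,\mu_\Gamma$ satisfy $v_k(0)=0$ and
\[
v_k'=-(k+k^2)\mu_k,\qquad\mu_k=(k+k^2)v_k-b_k\cos(k^6t),\qquad b_k:=\frac{k^{-1/2}}{2k+2}.
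\]
Hence $\mu_k=-b_k(\cos(k^6t)+O(k^{-2}))$. As $\sum k^2b_k^2=\infty$, this contradicts $\mu_\Gamma\in L^2(0,T;V_\Gamma)$.

\paragraph{Example 3 (rate).}
On a ball, let $\cW=\cW_\Gamma=0$ and $f=\lambda_1\varphi$. Then $u=\varphi$ and $u_\tau=(1-e^{-\lambda_1t/\tau})\varphi$, with chemical potentials constant in space. The error in $L^2(0,T;V)$ is of exact order $\tau^{1/2}$.

\paragraph{Example 4 (uniqueness).}
Let $\cW(r)=\cW_\Gamma(r)=r^4/4-Lr^2/2$ with $L>\lambda_1$, and let $f=0$. Zero solves $({\rm P})_0$ but does not minimize $E_\Omega$ on $H_0^1(\Omega)$. So Theorem~2.1 gives a second solution. If its trace vanishes identically, then $u(t)$ has a strict sign in $\Omega$ and $\dn u(t)=\mu_\Gamma(t)$ is constant. By Serrin's theorem on overdetermined problems \cite{Ser71}, $\Omega$ is then a ball. On every other domain, even $u_\Gamma$ is not unique.

\paragraph{Example 5 (oscillation in the bulk).}
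Let $\Omega$ be a ball, $T=1$, $\pi(r)=-\lambda_1r$ and $\pi_\Gamma=0$. Let $\beta=\beta_\Gamma$ be smooth, odd, nondecreasing, zero on $[-1,1]$ and equal to $r^3$ for large $|r|$. Let $f=\gamma(t)\varphi$ with $\gamma$ smooth and $|\gamma|\le1$. Then (A1)--(A8) and (S1) hold. A solution of $({\rm P})_\tau$ is given by $u_\Gamma=0$, a chemical potential constant in space, and the radial solution of
\begin{equation}\label{rad}
\tau\partial_tu-\Delta u-\lambda_1u+\beta(u)=\gamma\varphi.
\end{equation}
Comparison with a nonnegative stationary solution for $\gamma=1$ gives $|u|\le M\varphi$, with $M$ independent of $\tau$ and $\gamma$.

We take $\gamma=\sum_{k\ge1}\gamma_k$, where $\gamma_k$ is smooth, has sign $(-1)^k$ on the intervals $(j2^{-k},j2^{-k}+2^{-2k-4})$ with $j$ odd, and vanishes elsewhere. The union $D\subset[0,1]$ of the closures of all these intervals has measure at most $1/32$. We choose $\gamma_1,\tau_1,\gamma_2,\tau_2,\dots$ successively so small that $\gamma\in C^\infty$, $\sum|\gamma_k|\le1$, $\tau_k\searrow0$, and
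\begin{itemize}
\item for $i\le k$, the integral of $|\gamma_i|$ over each of its intervals is at least $(M+1)\tau_k$;
\item $\sum_{i>k}|\gamma_i|_{L^1(0,1)}\le\tau_k/2$.
\end{itemize}

For $t\ge2^{-k}$ write $t_0:=2^{-k}\lfloor2^kt\rfloor=j2^{-i}$ with $j$ odd and $i=i_k(t)$. Let $t\notin D$. Dyadic intervals are nested or disjoint, so on $(t_0,t)$ the function $\gamma_1+\dots+\gamma_k$ consists of exactly one full pulse of $\gamma_i$. Let $u$ solve \eqref{rad} with this truncated source and $\tau=\tau_k$. Comparing $(-1)^iu(s)$ with the subsolution $\min\{1,-M+\tau_k^{-1}\int_{t_0}^s|\gamma_i|\}\varphi$, we get $(-1)^iu(t)\ge\varphi$. Since $-\Delta-\lambda_1+\beta$ is monotone, the rest of $\gamma$ changes $u(t)$ by at most $|\varphi|_H/2$ in $H$. Thus
\[
(-1)^{i_k(t)}(u_{\tau_k}(t),\varphi)_H\ge\frac12|\varphi|_H^2\quad\mbox{for }t\in[2^{-k},1)\setminus D.
\]
For $l\ge k+2$, inspection of the binary digits in positions $l-1$ and $l$ shows that $i_k$ and $i_l$ have different parities on a set of measure at least $1/8$. Hence no subsequence of $u_{\tau_k}$ converges in $L^1(Q)$.

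\begin{thebibliography}{99}

\bibitem{AR17} V.~Agostiniani and R.~Rossi, Singular vanishing-viscosity limits of gradient flows: the finite-dimensional case, J. Differential Equations {\bf 263} (2017), 7815--7855.

\bibitem{ARS26} V.~Agostiniani, R.~Rossi and G.~Savar\'e, Singularly perturbed gradient flows and evolution of critical points in infinite dimensions, arXiv:2603.17458.

\bibitem{Bat93} S.~M.~Bates, Toward a precise smoothness hypothesis in Sard's theorem, Proc. Amer. Math. Soc. {\bf 117} (1993), 279--283.

\bibitem{Caf98} L.~A.~Caffarelli, The obstacle problem revisited, J. Fourier Anal. Appl. {\bf 4} (1998), 383--402.

\bibitem{CC13} L.~Calatroni and P.~Colli, Global solution to the Allen--Cahn equation with singular potentials and dynamic boundary conditions, Nonlinear Anal. {\bf 79} (2013), 12--27.

\bibitem{CF20} P.~Colli and T.~Fukao, Cahn--Hilliard equation on the boundary with bulk condition of Allen--Cahn type, Adv. Nonlinear Anal. {\bf 9} (2020), 16--38. Numbering as in arXiv:1803.05314.

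\bibitem{CF20b} P.~Colli and T.~Fukao, Vanishing diffusion in a dynamic boundary condition for the Cahn--Hilliard equation, arXiv:2004.06953.

\bibitem{CF25} P.~Colli and T.~Fukao, Asymptotic analysis of the Allen--Cahn equation with dynamic boundary conditions of Cahn--Hilliard type, arXiv:2508.02021.

\bibitem{DFT05} G.~Dal Maso, G.~A.~Francfort and R.~Toader, Quasistatic crack growth in nonlinear elasticity, Arch. Ration. Mech. Anal. {\bf 176} (2005), 165--225.

\bibitem{GP25} C.~G.~Gal and A.~Poiatti, Unified framework for the separation property in binary phase-segregation processes with singular entropy densities, European J. Appl. Math. {\bf 36} (2025), 40--67.

\bibitem{Kin97} J.~Kinnunen, The Hardy--Littlewood maximal function of a Sobolev function, Israel J. Math. {\bf 100} (1997), 117--124.

\bibitem{Mil65} J.~Milnor, {\it Topology from the Differentiable Viewpoint}, University Press of Virginia, 1965.

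\bibitem{Nor86} A.~Norton, A critical set with nonnull image has large Hausdorff dimension, Trans. Amer. Math. Soc. {\bf 296} (1986), 367--376.

\bibitem{PS93} P.~I.~Plotnikov and V.~N.~Starovoitov, The Stefan problem with surface tension as a limit of the phase field model, Differential Equations {\bf 29} (1993), 395--404.

\bibitem{RS06} R.~Rossi and G.~Savar\'e, Gradient flows of non convex functionals in Hilbert spaces and applications, ESAIM Control Optim. Calc. Var. {\bf 12} (2006), 564--614.

\bibitem{Sch00} R.~Sch\"atzle, The quasistationary phase field equations with Neumann boundary conditions, J. Differential Equations {\bf 162} (2000), 473--503.

\bibitem{Ser71} J.~Serrin, A symmetry problem in potential theory, Arch. Rational Mech. Anal. {\bf 43} (1971), 304--318.

\bibitem{SZ98} P.~Sternberg and K.~Zumbrun, Connectivity of phase boundaries in strictly convex domains, Arch. Rational Mech. Anal. {\bf 141} (1998), 375--400.

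\end{thebibliography}

\end{document}
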